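\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}
\title{A proof of Bermond's conjecture on long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applying a weighted form of P\'osa's rotations to Kopylov's longest paths with prescribed ends, we prove a conjecture of Bermond from 1976 on the circumference of $2$-connected graphs. This extends the hamiltonicity theorems of Las Vergnas and Chv\'atal to cycles of length at least $k$, for every $k$.
\end{abstract}

\section{Introduction}

For a graph $G$, we write $c(G)$ for its {\it circumference}, the largest number of vertices on a cycle, and $d(x)$ for the degree of a vertex $x$. Let $n\geq k\geq 3$ be integers and let the vertices of $G$ be labelled $x_1,\ldots,x_n$ in an arbitrary order. We say that $G$ satisfies {\it condition $(B_k)$} if $d(x_i)+d(x_j)\geq k$ whenever
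\[
i<j,\qquad i+j\geq k,\qquad x_ix_j\notin E(G),\qquad d(x_i)\leq i\qquad\mbox{and}\qquad d(x_j)\leq j-1 .
\]

A classical theorem of Dirac \cite{Dirac} says that an $n$-vertex $2$-connected graph with minimum degree at least $k/2$ has circumference at least $k$. For Hamilton cycles, the degree condition was weakened by P\'osa \cite{Posa}, Chv\'atal \cite{Chvatal} and others. These results are contained in the theorem of Las Vergnas \cite{LasVergnas} that every graph satisfying $(B_n)$ is hamiltonian. For general $k$, Bondy \cite{Bondy} and Bermond \cite{Bermond} obtained the bound $c(G)\geq k$ for $2$-connected graphs from conditions like $(B_k)$, but without the restriction $i+j\geq k$. Dean and Fraisse \cite{DeanFraisse} unified the theorems of Bermond and Las Vergnas, by a condition which still bounds the degree sums of pairs with $i+j<k$.

In 1976, Bermond \cite{Bermond} conjectured that these pairs can be ignored, that is, that $(B_k)$ forces $c(G)\geq k$ in every $2$-connected graph. The conjecture appears in the monograph of Bollob\'as \cite[Conjecture~32]{Bollobas} and is recalled in \cite{DeanFraisse}. The case $n=k$ is the theorem of Las Vergnas. Li and Ning \cite{LiNing} proved the case $n\geq 3k-1$ as an application of their proof of a conjecture of Woodall. To our knowledge, the range $k<n<3k-1$ has remained open.

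In this paper we prove the conjecture for all $n$ and $k$.

\begin{theorem}\label{main}
Let $n\geq k\geq 3$ and let $G$ be a $2$-connected graph on the vertices $x_1,\ldots,x_n$. If $G$ satisfies $(B_k)$, then $c(G)\geq k$.
\end{theorem}

Our starting point is the approach of Ma and Yuan \cite{MaYuan} to the Erd\H{o}s--Gallai stability theorems. Following Kopylov \cite{Kopylov}, they pass to an edge-maximal graph and consider the longest paths with both ends in a set $H$. They then apply P\'osa's rotations within this family of paths and study how the neighborhoods of the two ends cross. We do the same, but take for $H$ a final segment of the labelling instead of a core of $G$. The difficulty is that $(B_k)$ concerns degrees in $G$, whereas an end of such a path may have many neighbors off the path. To overcome it we introduce a weight on paths. When the weight is minimum, the relevant ends with neighbors off the path can be charged to distinct vertices with small labels.

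Section~\ref{notation} contains the notation and defines the weight. Section~\ref{lemmas} proves the two lemmas on rotations that we need. Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{implications} we deduce a circumference version of Chv\'atal's theorem and a result on paths, discuss sharpness, and state a problem.

\section{Notation and a class of paths}\label{notation}

\subsection{Notation}

In Sections~\ref{notation}--\ref{proof}, $G$ is a $2$-connected graph with $c(G)<k$, and we identify the vertex $x_i$ with the integer $i$. Inequalities and sums of vertices always refer to these integers. We write $[t]=\{1,\ldots,t\}$, which is empty for $t\leq 0$. Let $N(x)$ be the neighborhood of $x$ and let $N[x]=N(x)\cup\{x\}$. For a vertex set or a subgraph $U$, let $N_U(x)$ be the set of neighbors of $x$ in $G$ that belong to $U$, and let $d_U(x)=|N_U(x)|$.

Every path $P$ is directed from its {\it root} to its {\it tip}. For $x\in V(P)$, we denote its predecessor and successor by $x^-$ and $x^+$. We write $aPb$ for the subpath between $a$ and $b$, traversed from $a$ to $b$. A path is {\it long} if it has at least $k$ vertices, and it is an {\it $H$-path} if both of its ends lie in the set $H$. The ends of a long path are non-adjacent, because $c(G)<k$. Let $O_P(x)=N(x)\setminus V(P)$. A vertex $x$ of $P$ is {\it closed} (on $P$) if $O_P(x)=\emptyset$, and {\it open} otherwise. This depends only on $V(P)$.

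Let $P$ be a long path with root $v$ and tip $y$. For $p\in N_P(y)$, the {\it rotation} of $P$ at $p$ is the path $vPp\,yPp^+$; for $p=y^-$ this is $P$ itself. For $z\in O_P(y)$, the path $vPy\,z$ is an {\it extension} of $P$. The set of tips of the rotations and extensions is
\[
T(P)=\{p^+:p\in N_P(y)\}\cup O_P(y).
\]
All these paths are long, so
\begin{equation}\label{tips}
|T(P)|=d(y)\qquad\mbox{and}\qquad T(P)\cap N[v]=\emptyset .
\end{equation}
A {\it root edge} of $P$ is an edge of $P$ with both ends in $N[v]$. A {\it run} of $P$ is a maximal subpath of $P$ with no vertex in $N[v]$. The run containing $y$ is the {\it last} run, and the others are {\it inner} runs.

\subsection{Optimal paths}

For a vertex $t$, let $\sigma_P(t)$ be the sum of the vertices $t'$ with $tt'\in E(P)$; thus $\sigma_P(t)=0$ if $t\notin V(P)$. For an integer $s$, the {\it $s$-weight} of $P$ is the sequence
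\[
W_s(P)=(\sigma_P(1),\ldots,\sigma_P(s)),
\]
which is empty for $s\leq 0$. Weights are compared lexicographically. In particular, $W_s(P)\leq W_s(Q)$ implies $W_{s'}(P)\leq W_{s'}(Q)$ for all $s'\leq s$.

Let $P$ be a long path whose tip is larger than $s$. An {\it $s$-competitor} of $P$ is a path $Q$ such that
\begin{itemize}
\item $Q$ has the same root and the same root edges as $P$,
\item $V(Q)\supseteq V(P)$, and
\item the tip of $Q$ is larger than $s$.
\end{itemize}
We call $P$ {\it $s$-optimal} if every $s$-competitor $Q$ has $V(Q)=V(P)$ and $W_s(Q)\geq W_s(P)$. In that case, the $s$-competitors $Q$ with $W_s(Q)=W_s(P)$ are the {\it variants} of $P$. Every variant of $P$ is again $s$-optimal, and it has the same variants as $P$.

\section{Two refinements of P\'osa's lemma}\label{lemmas}

Part (i) of the first lemma is P\'osa's lemma \cite{Posa}, in the form given in \cite{Kopylov} and \cite[Lemma~3.1]{MaYuan}. Part (ii) comes from counting a few more vertices in the usual proof.

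\begin{lemma}\label{posa}
Let $P$ be a long path with root $v$, tip $y$ and $\rho$ runs.
\begin{itemize}
\item[(i)] We have $d_P(v)+d_P(y)\leq k-1$.
\item[(ii)] If no inner run meets $T(P)$, then $d_P(v)+d_P(y)\leq k-\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii). Let $a$ be the last neighbor of $v$ on $P$ and let $b$ be the first neighbor of $y$ on $P$. By (\ref{tips}) and the assumption, $b^+$ lies in the last run. Hence $a=b$ or $a$ precedes $b$. Put $A=V(vPa)$ and $B=V(bPy)$. Both sets have at least two vertices.

There are two disjoint $A$--$B$ paths, each meeting $A\cup B$ only in its ends, such that $a$ and $b$ are among their ends. Indeed, if $a=b$, we take the trivial path $a$ and a shortest path from $A\setminus\{a\}$ to $B\setminus\{a\}$ in $G-a$. If $a\neq b$, we apply to the path $aPb$ the augmenting form of Menger's theorem (see \cite[Section~3.3]{Diestel}): a family of disjoint $A$--$B$ paths that is not of maximum size can be replaced by a family with one more path whose ends include all the old ends.

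Let $p\in A\setminus\{a\}$ and $q\in B\setminus\{b\}$ be the remaining ends. Let $p'$ be the first neighbor of $v$ after $p$, and let $q'$ be the last neighbor of $y$ before $q$. The two $A$--$B$ paths form a cycle together with $pPv\,p'Pa$ and $qPy\,q'Pb$. This cycle contains $v$, $y$ and all their neighbors on $P$, which are at least $d_P(v)+d_P(y)+1$ vertices. The only vertices of $A$ that it misses lie strictly between $p$ and $p'$, so it also contains all inner runs except at most one. Therefore $d_P(v)+d_P(y)+1+(\rho-2)\leq k-1$.
\end{proof}

Now let $P$ be an $s$-optimal path with tip $y$. We define a map $f_P$ on $N_P(y)$ as follows. If $p>s$, $p^+>s$ and $p^+$ is open, then $f_P(p)$ is a vertex of $O_P(p^+)$, say the smallest one. Otherwise $f_P(p)=p^+$. The value of $s$ will always be clear from the context. The next lemma is our main tool.

\begin{lemma}\label{key}
Let $P$ be an $s$-optimal path with root $v$ and tip $y$.
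\begin{itemize}
\item[(i)] We have $O_P(x)\subseteq[s]$ for every $x\in T(P)\cap V(P)$, and in particular for $x=y$.
\item[(ii)] If $x\in (T(P)\cap V(P))\setminus\{y\}$ and $O_P(x)\cap O_P(y)\neq\emptyset$, then $x^+\leq s$ and $x^+\notin N[v]$.
\item[(iii)] The map $f_P$ is injective and takes no value in $N[v]$. If $p\in N_P(y)$ and $p>s$, then $f_P(p)\leq s$ or $f_P(p)$ is the closed tip of a variant of $P$.
\item[(iv)] If $y$ is the largest tip of a variant of $P$, then $T(P)\subseteq[y]\setminus N[v]$.
\item[(v)] If $y$ is the largest closed tip of a variant of $P$, then $f_P$ maps $N(y)$ into $[y]\setminus N[v]$.
\end{itemize}
In both (iv) and (v), it follows that $d(y)\leq|[y]\setminus\{v\}|$.
\end{lemma}

\begin{proof}
Each path constructed below differs from $P$ only in edges incident with $T(P)$. By (\ref{tips}), it has the same root edges as $P$.

(i) If $z\in O_P(x)$, we can append $z$ to the rotation with tip $x$. The resulting path has vertex set $V(P)\cup\{z\}$, so its tip $z$ is at most $s$.

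(ii) Let $z\in O_P(x)\cap O_P(y)$. The path $vPx\,z\,yPx^+$ has vertex set $V(P)\cup\{z\}$, so $x^+\leq s$. It is long, so $x^+\notin N[v]$.

(iii) Let $p,q\in N_P(y)$ be larger than $s$, with $p$ preceding $q$. If $z\in O_P(p^+)\cap O_P(q^+)$, then
\[
vPp\;yPq^+\,z\,p^+Pq
\]
is an $s$-competitor with more vertices than $P$, a contradiction. Hence $f_P$ is injective. Each of its values is the tip of a long path with root $v$, and so is not in $N[v]$.

Let $p>s$. If $f_P(p)\neq p^+$, then $f_P(p)\leq s$ by (i). So suppose that $f_P(p)=p^+>s$. Then $p^+$ is closed. The rotation at $p$ changes $\sigma_P$ only at $p$, $p^+$ and $y$, all of which are larger than $s$. Thus it is a variant of $P$.

For (iv) and (v), we first show that
\begin{equation}\label{smallpivot}
p^+\leq y\quad\mbox{for every }p\in N_P(y)\mbox{ with }p\leq s .
\end{equation}
Indeed, if $p^+>y$, then the rotation at $p$ is an $s$-competitor. It decreases $\sigma_P(p)$ by $p^+-y$ and changes no other entry of $W_s(P)$, a contradiction. Now (v) follows from (\ref{smallpivot}) and (iii). For (iv), we have $O_P(y)\subseteq[s]\subseteq[y]$ by (i). If $p\in N_P(y)$ and both $p$ and $p^+$ are larger than $s$, then the rotation at $p$ is a variant, so $p^+\leq y$. In the remaining cases $p^+\leq s<y$ or (\ref{smallpivot}) applies.
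\end{proof}

\section{Proof of the main result}\label{proof}

Suppose that Theorem~\ref{main} fails, and let $G$ be a counterexample on $[n]$ with as many edges as possible. Adding an edge preserves both $2$-connectivity and $(B_k)$. Hence any two non-adjacent vertices of $G$ are the ends of a long path. Also, $G$ is not complete, as $n\geq k$. We use $(B_k)$ in the following symmetric form.
\begin{itemize}
\item[$(*)$] If $a,b$ are distinct non-adjacent vertices with $a+b\geq k$, $d(a)\leq|[a]\setminus\{b\}|$ and $d(b)\leq|[b]\setminus\{a\}|$, then $d(a)+d(b)\geq k$.
\end{itemize}

The proof has three steps. We first find a long path with a closed end $u$ whose label is large. We then keep $u$ as the root and optimize the tip. Finally, we obtain a contradiction by counting the runs of the resulting path in two ways.

\subsection{A closed end with a large label}

Let $h$ be the largest integer with $1\leq h\leq\lfloor k/2\rfloor$ such that
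\[
H=\{h,h+1,\ldots,n\}
\]
is not a clique. Then there is a long $H$-path. Among the longest $H$-paths, let $\mathcal P$ be the family of those with minimum $(h-1)$-weight. This family is closed under reversal. Every path in $\mathcal P$ is $(h-1)$-optimal, and all its variants belong to $\mathcal P$. In this subsection, Lemma~\ref{key} is applied with $s=h-1$.

\begin{claim}\label{closedend}
Some path in $\mathcal P$ has a closed end. The largest such end $u$ satisfies $u\geq k-h\geq h$.
\end{claim}

\begin{proof}
Choose $P\in\mathcal P$ with root $x$ and tip $y$ such that $x<y$ and $x+y$ is maximum. Lemma~\ref{key}(iv), applied to $P$ and to its reverse, gives $d(y)\leq y-1$ and $d(x)\leq x$. If $h=\lfloor k/2\rfloor$, then $x+y\geq 2h+1\geq k$. If $h<\lfloor k/2\rfloor$, then $H\setminus\{h\}$ is a clique, so
\begin{equation}\label{cliquecase}
x=h\qquad\mbox{and}\qquad d_H(y)=n-h-1 .
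\end{equation}
In that case $y\geq d(y)+1\geq n-h$, and again $x+y\geq k$. By $(*)$, we have $d(x)+d(y)\geq k$.

Let $u$ be the largest closed end of a path in $\mathcal P$, and put $u=h-1$ if there is none. By Lemma~\ref{key}(i) and (iii), $f_P$ maps $N_H(y)$ injectively into $[u]\setminus N[x]$. The neighbors of $x$ outside $H$ lie in $[h-1]\subseteq[u]$. Hence
\[
d_H(y)+d(x)-d_H(x)\leq u .
\]
The same holds with $x$ and $y$ interchanged. Adding the two inequalities gives $2u\geq d(x)+d(y)\geq k$. So $u\geq\lceil k/2\rceil\geq h$, and a closed end exists. If $h=\lfloor k/2\rfloor$, we are done. Otherwise (\ref{cliquecase}) gives $n-h-1\leq|[u]\setminus\{x\}|=u-1$, and so $u\geq n-h\geq k-h$.
\end{proof}

Among the paths in $\mathcal P$ that have $u$ as a closed root, fix a path $L$ whose tip $w$ is as large as possible. Let $\overline L$ be the reverse of $L$, and let $g=f_{\overline L}$.

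\begin{claim}\label{root}
The map $g$ is an injection from $N(u)$ into $[u]\setminus N[w]$. Moreover, $d(u)+d(w)\geq k$ and $d(u)\leq u-1$.
\end{claim}

\begin{proof}
The first statement follows from Lemma~\ref{key}(iii) and (v) for $\overline L$, and it gives $d(u)\leq|[u]\setminus\{w\}|$. Lemma~\ref{key}(iv) for $L$ gives $d(w)\leq|[w]\setminus\{u\}|$. Since $u+w\geq(k-h)+h=k$, we obtain $d(u)+d(w)\geq k$ from $(*)$. As $u$ is closed, Lemma~\ref{posa}(i) shows that $w$ is open. By Lemma~\ref{key}(i), $w$ has a neighbor in $[h-1]\subseteq[u]$. Thus $d(u)\leq|[u]\setminus N[w]|\leq u-1$.
\end{proof}

\subsection{The other end}

From now on, let
\[
s=k-1-u .
\]
By Claim~\ref{closedend}, we have $s\leq h-1$, so $L$ is an $s$-competitor of itself. Among the $s$-competitors of $L$, choose a path $P$ with as many vertices as possible, then with minimum $s$-weight, and then with its tip $y$ as large as possible. Then $P$ is $s$-optimal and $y$ is the largest tip of a variant of $P$. By Lemma~\ref{key}(iv),
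\begin{equation}\label{toptip}
T(P)\subseteq[y]\setminus N[u].
\end{equation}
Since $u+y\geq u+s+1=k$ and $d(u)\leq u-1$, it follows from $(*)$ that
\begin{equation}\label{degreesum}
d(u)+d(y)\geq k .
\end{equation}
The map $g$ keeps its meaning, but all maps $f_Q$ below are defined with respect to $s$.

\begin{claim}\label{open}
Let $Q$ be an $s$-optimal path with root $u$ and $V(Q)\supseteq V(L)$. Then its tip is open, and $f_Q(p)\leq s$ for every neighbor $p>s$ of the tip. In particular, $s\geq 1$.
\end{claim}

\begin{proof}
Suppose that some variant of $Q$ has a closed tip, and take a variant $Q'$ with the largest closed tip $y'$. By Lemma~\ref{key}(v), we have $d(y')\leq|[y']\setminus\{u\}|$. Since $u+y'\geq k$ and $d(u)\leq u-1$, $(*)$ gives $d(u)+d(y')\geq k$. But both $u$ and $y'$ are closed on $Q'$, which contradicts Lemma~\ref{posa}(i).

So no variant of $Q$ has a closed tip, and the statement on $f_Q$ follows from Lemma~\ref{key}(i) and (iii). Taking $Q=P$, we get $\emptyset\neq O_P(y)\subseteq[s]$, so $s\geq 1$.
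\end{proof}

\begin{claim}\label{low}
We have $y<h$, and hence $y<u$.
\end{claim}

\begin{proof}
Suppose that $y\in H$. Then $P$ is an $H$-path containing $V(L)$. As $L\in\mathcal P$, we have $V(P)=V(L)$ and $W_{h-1}(L)\leq W_{h-1}(P)$. Hence $W_s(L)\leq W_s(P)$, and so $L$ is also $s$-optimal. By Claim~\ref{open} and the injectivity of $f_L$, at most $s$ neighbors of $w$ are larger than $s$. By Claim~\ref{root}, at most $u-d(u)$ neighbors of $w$ lie in $[u]$, and $[s]\subseteq[u]$. Therefore $d(u)+d(w)\leq u+s=k-1$, contrary to Claim~\ref{root}.
\end{proof}

\subsection{Counting the runs}

Let $m=|V(P)|$ and let $\rho$ be the number of runs of $P$. The path $P$ contains $N[u]$, starts in $N[u]$ and ends outside it. So the vertices of $N[u]$ form exactly $\rho$ maximal subpaths of $P$, and $P$ has $d(u)+1-\rho$ root edges. These are also the root edges of $L$.

To each root edge $ap$, where $a$ precedes $p$ on $L$, we assign the vertex $g(p)$. Distinct root edges receive distinct vertices of $[u]$. Either $g(p)=a\in N[u]$, or $g(p)\notin V(L)$. In the second case we call the edge {\it special}. Then $a$ is open on $L$, so $a\neq u$, and the definition of $g$ gives
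\begin{equation}\label{special}
a,p\in H\cap N(u)\qquad\mbox{and}\qquad g(p)\in N(a).
\end{equation}
Let $Z$ be the set of vertices of $T(P)$ that are assigned to special edges. Note that $Z\cap V(L)=\emptyset$.

\begin{claim}\label{many}
$\rho+|Z|\geq s+2$.
\end{claim}

\begin{proof}
The $d(u)+1-\rho$ vertices assigned to root edges lie in $[u]$. By (\ref{toptip}) and Claim~\ref{low}, the $d(y)$ vertices of $T(P)$ lie in $[u]\setminus N[u]$. The intersection of these two sets is $Z$. Using (\ref{degreesum}), we get
\[
u\geq d(u)+1-\rho+d(y)-|Z|\geq k+1-\rho-|Z| ,
\]
and $k+1-u=s+2$.
\end{proof}

We say that a run of $P$ is {\it hit} if it contains a vertex of $T(P)\setminus\{y\}$. Let $r$ be the number of hit runs, and let $r'$ be the number of hit inner runs.

\begin{claim}\label{fewZ}
We have $|Z|\leq r'+1$. If $m=k$, then $|Z|\leq 1$.
\end{claim}

\begin{proof}
For $z\in Z$, let $Q_z$ be the rotation or extension of $P$ with tip $z$. It contains $V(L)\cup\{z\}$ and all special edges. We first show that $z$ is assigned to the last special edge on $Q_z$.

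Write $Q=Q_z$, and let $ap$ be the special edge with $z=g(p)$. By (\ref{special}), $z$ is adjacent to $a$ and $u$ is adjacent to $p$. If $a$ precedes $p$ on $Q$, then $uQa\,zQp\,u$ is a cycle of length more than $k$. So $p$ precedes $a$ on $Q$. Suppose that another special edge $bb'$ comes later on $Q$, with $b$ preceding $b'$ (possibly $b=a$). By (\ref{special}), we have $b'\in N(u)$ and $p,b\in H$. Thus
\[
pQu\;b'Qz\;aQb
\]
is an $H$-path with vertex set $V(Q)$. It is longer than $L$, a contradiction.

Consequently, $z$ is determined by the order of the root edges along $Q_z$. If $z$ lies outside $P$ or in the last run, this order is the same as on $P$. So there is at most one such $z$. If $z$ lies in an inner run $R$, then $Q_z$ reverses exactly those root edges that follow $R$ on $P$, so the order depends only on $R$. Hence each inner run contains at most one vertex of $Z$, and it is hit if it contains one. This gives $|Z|\leq r'+1$.

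If $m=k$, then $V(P)=V(L)$. So all of $Z$ lies outside $P$, and $|Z|\leq 1$.
\end{proof}

\begin{claim}\label{small}
$s\geq|O_P(y)|+r$.
\end{claim}

\begin{proof}
By Lemma~\ref{key}(i), we have $O_P(y)\subseteq[s]$. For each hit run $R$, we find a further vertex $t_R\in[s]\setminus O_P(y)$. Choose $p\in N_P(y)$ such that $x=p^+$ lies in $R$ and $x\neq y$.
\begin{itemize}
\item If $p\leq s$, let $t_R=p$.
\item If $p>s$ and $f_P(p)\notin O_P(y)$, let $t_R=f_P(p)$. Then $t_R\leq s$ by Claim~\ref{open}.
\item If $p>s$ and $f_P(p)\in O_P(y)$, let $t_R=x^+$. Here $f_P(p)\in O_P(x)\cap O_P(y)$, so Lemma~\ref{key}(ii) shows that $t_R\leq s$ and that $t_R$ lies in $R$.
\end{itemize}
If $t_R$ is on $P$, then it lies in $R$ or is the vertex of $N[u]$ immediately before $R$. If $t_R$ is not on $P$, then $t_R=f_P(p)$, and $f_P$ is injective. So the vertices $t_R$ are distinct.
\end{proof}

We now show that
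\begin{equation}\label{goal}
s\geq\rho+|Z|-1,
\end{equation}
which contradicts Claim~\ref{many}. Call a vertex {\it idle} if it lies in a run of $P$ but not in $T(P)$. The number of idle vertices is $\mu=m-1-d(u)-d_P(y)$. By (\ref{degreesum}),
\begin{equation}\label{outside}
|O_P(y)|\geq k-d(u)-d_P(y)=\mu+1-(m-k).
\end{equation}

\medskip
\noindent{\bf Case 1.} $r'=0$.
\medskip

Lemma~\ref{posa}(ii) gives $d(u)+d_P(y)\leq k-\rho$. By Claim~\ref{small} and (\ref{outside}), we have $s\geq|O_P(y)|\geq\rho$. Since $|Z|\leq 1$ by Claim~\ref{fewZ}, (\ref{goal}) holds.

\medskip
\noindent{\bf Case 2.} $m=k$.
\medskip

Every inner run is hit or contains an idle vertex, so $\mu+r\geq\rho-1$. By Claim~\ref{small} and (\ref{outside}), we have $s\geq\mu+1+r\geq\rho$. Again $|Z|\leq 1$ by Claim~\ref{fewZ}, and (\ref{goal}) holds.

\medskip
\noindent{\bf Case 3.} $m>k$ and $r'\geq 1$.
\medskip

Let $x\in T(P)$ lie in an inner run $R$, and let $b\in N(u)$ be the vertex immediately after $R$. The cycle $uPx^-\,yPb\,u$ contains every vertex of $P$ except those of $xPb^-$. Since $c(G)<k$, the subpath $xPb^-$ has at least $m-k+1$ vertices. Thus every hit inner run ends with at least $m-k\geq 1$ idle vertices. An inner run that is not hit consists of idle vertices. As $r'\geq 1$, the $\rho-1$ inner runs together contain at least $(\rho-2)+(m-k)$ idle vertices.

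The last run contains $y^-$, for otherwise $uPy^-\,u$ is a cycle of length $m-1\geq k$. So the last run is hit or contains an idle vertex. Altogether,
\[
\mu+r\geq(\rho-2)+(m-k)+r'+1 .
\]
By Claim~\ref{small} and (\ref{outside}), we have $s\geq\mu+r+1-(m-k)\geq\rho+r'$. Now (\ref{goal}) follows from Claim~\ref{fewZ}.

\medskip

In every case we have reached a contradiction, and Theorem~\ref{main} is proved. \qed

\section{Implications}\label{implications}

We first label the vertices in order of degree. Circumference versions of Chv\'atal's condition were asked for in \cite{Bollobas}, and not every natural version is true; see Stacho \cite{Stacho}, who also reports counterexamples due to H\"aggkvist. Theorem~\ref{main} yields the following one, whose hypothesis for $k=n$ is exactly the condition of \cite{Chvatal}.

\begin{corollary}\label{chvatal}
Let $n\geq k\geq 3$ and let $G$ be a $2$-connected graph with degree sequence $d_1\leq\cdots\leq d_n$. Suppose that $d_{k-t}\geq k-t$ for every $t$ with $d_t\leq t<k/2$. Then $c(G)\geq k$.
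\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it is enough to verify $(B_k)$ for a labelling with $d(x_i)=d_i$. Suppose that $i<j$, $i+j\geq k$, $d_i\leq i$, $d_j\leq j-1$ and $d_i+d_j<k$. Put $a=d_i$. Then $d_a\leq a<k/2$, so $d_{k-a}\geq k-a>d_j$, and hence $j<k-a$. Now $t=k-j$ satisfies $a<t\leq i$ and $t<k/2$. Thus $d_t\leq a<t$, which gives $d_j=d_{k-t}\geq j$, a contradiction.
\end{proof}

There is also a version for paths in connected graphs.

\begin{corollary}\label{paths}
Let $n\geq k\geq 2$ and let $G$ be a connected graph on the vertices $x_1,\ldots,x_n$. Suppose that $d(x_i)+d(x_j)\geq k-1$ whenever $i<j$, $i+j\geq k+1$, $x_ix_j\notin E(G)$, $d(x_i)\leq i-1$ and $d(x_j)\leq j-2$. Then $G$ contains a path on $k$ vertices.
\end{corollary}

\begin{proof}
Join a new vertex $x_{n+1}$ to every vertex of $G$. The new graph is $2$-connected and satisfies $(B_{k+1})$, so it has a cycle of length at least $k+1$. This cycle contains a path of $G$ on $k$ vertices.
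\end{proof}

None of the numerical bounds in $(B_k)$ can be relaxed in general, as the standard non-hamiltonian graphs show. For $2\leq a<k/2$, join $K_a$ completely to the disjoint union of $K_{k-2a}$ and $a$ isolated vertices, and label the vertices in order of degree. This graph is $2$-connected, has $k$ vertices and has no Hamilton cycle. Its only non-adjacent pair with $i<j$ and $i+j\geq k$ is $(i,j)=(a,k-a)$. For this pair,
\[
i+j=k,\qquad d(x_i)=i,\qquad d(x_j)=j-1,\qquad d(x_i)+d(x_j)=k-1 .
\]

When $n>k$, one might hope to replace $i+j\geq k$ by $i+j\geq n$, as in the theorem of Las Vergnas. The following simple example, for which we claim no novelty, shows that this fails. Let $A_1,A_2,I_1,I_2$ be disjoint sets of size $p\geq 2$. Make $A_1\cup A_2$ a clique and join $I_t$ completely to $A_t$ for $t=1,2$. The resulting graph is $2$-connected and has $n=4p$ vertices. A cycle through all of $I_t$ has vertex set $A_t\cup I_t$, so the circumference is less than $k=4p-1$. Give the labels $1,\ldots,2p$ to $I_1\cup I_2$. Then every non-adjacent pair with $i+j\geq n$ has degree sum $p+(3p-1)=k$.

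This example has $n=k+1$, so it leaves the following question open.

\begin{problem}
Let $n\geq k+2$. Does Theorem~\ref{main} remain true if the restriction $i+j\geq k$ in $(B_k)$ is replaced by $i+j\geq n-1$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Bermond} J.-C.~Bermond, On Hamiltonian walks, in: Proceedings of the Fifth British Combinatorial Conference, {\em Congr. Numer.} {\bf 15} (1976), 41--51.
\bibitem{Bollobas} B.~Bollob\'as, {\em Extremal Graph Theory}, Academic Press, 1978.
\bibitem{Bondy} J.~A.~Bondy, Large cycles in graphs, {\em Discrete Math.} {\bf 1} (1971), 121--132.
\bibitem{Chvatal} V.~Chv\'atal, On Hamilton's ideals, {\em J. Combin. Theory Ser. B} {\bf 12} (1972), 163--168.
\bibitem{DeanFraisse} N.~Dean and P.~Fraisse, A degree condition for the circumference of a graph, {\em J. Graph Theory} {\bf 13} (1989), 331--334.
\bibitem{Diestel} R.~Diestel, {\em Graph Theory}, 5th edition, Springer, 2017.
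\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, {\em Proc. London Math. Soc.} (3) {\bf 2} (1952), 69--81.
\bibitem{Kopylov} G.~N.~Kopylov, On maximal paths and cycles in a graph, {\em Soviet Math. Dokl.} {\bf 18} (1977), 593--596.
\bibitem{LasVergnas} M.~Las Vergnas, Sur une propri\'et\'e des arbres maximaux dans un graphe, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 272} (1971), 1297--1300.
\bibitem{LiNing} B.~Li and B.~Ning, A strengthening of Erd\H{o}s--Gallai Theorem and proof of Woodall's conjecture, {\em J. Combin. Theory Ser. B} {\bf 146} (2021), 76--95.
\bibitem{MaYuan} J.~Ma and L.-T.~Yuan, A clique version of the Erd\H{o}s--Gallai stability theorems, arXiv preprint, October 2020.
\bibitem{Posa} L.~P\'osa, A theorem concerning Hamilton lines, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 7} (1962), 225--226.
\bibitem{Stacho} L.~Stacho, A note on two circumference generalizations of Chv\'atal's Hamiltonicity condition, {\em Math. Slovaca} {\bf 52} (2002), 127--133.
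\end{thebibliography}

\end{document}
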